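\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Oversampling Guarantees a Pre-Log of One Third on Every Stationary Fading Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the capacity at high signal-to-noise ratio (SNR) of a continuous-time, frequency-flat fading channel with bandlimited input, when neither end knows the fading realization. For the discrete-time model with one sample per symbol, Lapidoth and Moser (2003) proved that capacity grows only double-logarithmically with the SNR, for every regular fading law. We show that this never happens in continuous time. For every stationary ergodic fading process of finite power and without mass at zero, the capacity pre-log is at least $1/3$. There is a fading process whose pre-log equals $1/3$. More generally, let the receiver take $\mathrm{SNR}^{\beta}$ samples per Nyquist interval, and let the Doppler spectrum have a finite moment of order $2s$. We prove that the smallest pre-log over all such fading laws is exactly $(2s+1)\min\{\beta,1/(2s+3)\}$. The lower bound is achieved by placing the data in the zeros of the transmitted waveform, with a decoder that does not use the fading law.
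\end{abstract}

\section{Introduction}

We ask how fast the capacity of a fading channel grows with the signal-to-noise ratio (SNR) when the fading is unknown to transmitter and receiver (noncoherent setting). The quantity of interest is the \emph{pre-log}, the limit of capacity divided by the logarithm of the SNR.

For discrete-time channels, the answer is pessimistic and very general. Lapidoth and Moser~\cite{LM} proved that capacity grows double-logarithmically, so that the pre-log is zero, for every stationary ergodic fading process with finite power and finite differential entropy rate. For Gaussian fading under a peak constraint, the pre-log is the measure of the set on which the power spectral density (PSD) vanishes~\cite{La}. This is the smallest value among all fading laws that have the same spectrum and no mass at zero~\cite{KL}. In these models, an arbitrarily weak spectral floor destroys the pre-log.

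These results describe a receiver that takes one sample per symbol. D\"orpinghaus, Koliander, Durisi, Riegler, and Meyr~\cite{DKDRM} showed that such a receiver can lose pre-log, because fading widens the spectrum of the signal. They considered the Rayleigh block-fading model of~\cite{LV}, with $N$ rectangular pulses and $Q$ fading parameters per block, and proved that two samples per symbol raise the pre-log from $1-Q/N$ to at least $1-1/N$. In that model the fading is bandlimited within each block, and the pre-log is positive even without oversampling.

This leaves a basic question open. Is the double-logarithmic law of~\cite{LM} a property of fading, or a property of the sampler? That is, what can be guaranteed for a bandlimited input and an \emph{arbitrary} stationary fading process, and how fast must the receiver sample to obtain it?

\subsubsection*{Contributions}
We answer both parts of the question at the level of the pre-log.
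\begin{itemize}
\item Every stationary ergodic fading process of finite power and without mass at zero has pre-log at least $1/3$. We assume neither Gaussianity, nor continuous paths, nor any decay rate of the Doppler spectrum.
\item The constant $1/3$ is attained by a log-normal fading process. The possible pre-logs fill the interval $[1/3,1]$.
\item If the Doppler spectrum has a finite moment of order $2s$, the worst-case pre-log is $(2s+1)/(2s+3)$. For example, a finite root-mean-square Doppler spread guarantees $3/5$.
\item With $\mathrm{SNR}^{\beta}$ samples per Nyquist interval, the worst-case pre-log is $(2s+1)\min\{\beta,1/(2s+3)\}$. In particular, no fixed oversampling factor guarantees a positive pre-log.
\end{itemize}
We are not aware of an earlier positive lower bound on the pre-log that holds for all fading laws.

\subsubsection*{Proof Techniques}
Multiplication by the fading cannot remove a zero of the input. Let $\rho$ be the SNR. Near a simple zero $t_0$, the noiseless output is roughly $\sqrt\rho\,\sh(t_0)(t-t_0)$, because almost every time is a Lebesgue point of the fading. A window of length $\delta$ around $t_0$ then holds energy of order $\rho\delta^3$, so the zero can be located to within about $\rho^{-1/3}$. A bandlimited signal has about one zero per Nyquist interval, which gives the pre-log $1/3$. If the fading is smoother, the zeros can be located more accurately and can also be moved off the real axis.

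For the converse, we approximate each codeword by trigonometric polynomials and quantize their zeros on a grid that becomes finer near the real axis. Two codewords with the same quantized zeros differ by a factor that the worst-case fading can absorb. Hence the receiver learns little beyond the quantized zeros.

\subsubsection*{Related Results}
Durisi, Morgenshtern, and B\"olcskei~\cite{DMB} showed that the capacity of underspread continuous-time Rayleigh channels is close to that of the nonfading channel over a wide, but finite, range of SNR. Oversampling factors that grow with the SNR were used by Ghozlan and Kramer~\cite{GK13,GK17} to obtain a positive pre-log under Wiener phase noise with time-limited pulses. Barletta and Rini~\cite{BR} studied the dependence on the oversampling exponent for a discrete-time phase-noise model.

Representing a bandlimited signal by one zero per Nyquist interval goes back at least to Bar-David~\cite{BD}. Shamai~\cite{Sh} used it to signal over a hard limiter. Walk, Jung, and Hassibi~\cite{WJH} place data in the zeros of a $z$-transform to defeat an unknown convolution, which is the Fourier dual of our situation. Our converse uses the divergence-covering bound of Yang and Barron~\cite{YB} and a noise-splitting step of the kind used in~\cite{DMB}.

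\subsubsection*{Notation}
Random quantities are set in sans serif, $j=\sqrt{-1}$, and logarithms are natural. We write $[1:n]=\{1,\dots,n\}$ and $\sinc t=\sin(\pi t)/(\pi t)$. The Fourier transform of $f$ is $\hat f$, and $\|f\|_{H^\sigma}^2=\int(1+|\nu|)^{2\sigma}|\hat f(\nu)|^2\dd\nu$. For $2\pi$-periodic $f$, this integral is replaced by the sum over the Fourier coefficients, $\|f\|_2=\|f\|_{H^0}$, and $\|f\|_1$ is the sum of the moduli of the coefficients. The supremum of $|f|$ on an interval $Q$ is $\|f\|_Q$. Relative entropy is $D(\cdot\|\cdot)$. The letter $c$ stands for positive constants that may change from line to line. They never depend on the SNR, the code, or its duration.

\section{System Model}

The channel output is
\begin{equation}\label{eq:channel}
\sy(t)=\sh(t)x(t)+\sw(t),
\end{equation}
where $\sw$ is white proper complex Gaussian noise with unit PSD. We measure time in Nyquist intervals, so that $\hat x$ is supported in $[-1/2,1/2]$.

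The fading $\sh$ is a measurable, strictly stationary, ergodic process, independent of the noise and the message. We assume that
\begin{equation}\label{eq:standing}
\E|\sh(0)|^2<\infty,\qquad \Pr[\sh(0)=0]=0 .
\end{equation}
Such a process is mean-square continuous. Its \emph{Doppler spectrum} is the finite measure $\mu$ with $\E[\sh(t)\sh^*(0)]=\int e^{j2\pi\nu t}\mu(\mathrm d\nu)$. For $s\ge0$, let $\F_s$ be the class of these processes for which
\begin{equation}
\int|\nu|^{2s}\mu(\mathrm d\nu)<\infty .
\end{equation}
Thus $\F_0$ contains all of them. Gauss--Markov fading and Wiener phase noise belong to $\F_s$ for $s<1/2$. Fading with a bounded Doppler shift belongs to every $\F_s$.

A code of duration $T$ is a set of $M$ bandlimited waveforms, each of total energy at most $\rho T$. The message $\sm$ is uniform on $[1:M]$, the receiver has access to the output on $[0,T]$ only, and the rate is $(\log M)/T$. A rate is achievable if the average error probability can be made to vanish as $T\to\infty$.

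The codewords in our lower bound have peak power $\mathcal O(\rho)$, and their energy outside $[0,T]$ is $\mathcal O(\rho)$ uniformly in $T$. The results therefore also hold under a peak constraint, or under a time-concentration constraint as in~\cite{DMB}.

\section{Sampling Rate and Worst-Case Pre-Log}

\subsection{The Sampled Input-Output Relation}
As in~\cite{DKDRM}, the receiver integrates and dumps. With oversampling factor $K\in\mathbb N$, it observes
\begin{equation}\label{eq:samples}
\sy_n=\sqrt K\int_{(n-1)/K}^{n/K}\sy(t)\dd t,\qquad n\in[1:\lfloor KT\rfloor].
\end{equation}
We write $K=\infty$ when the receiver observes the whole waveform on $[0,T]$. The supremum of the achievable rates is $C_K(\rho)$. Clearly $C_K(\rho)\le C_\infty(\rho)$.

The factor $K$ may depend on $\rho$. We say that it has \emph{exponent} $\beta\in[0,\infty]$ if $\log K/\log\rho\to\beta$ as $\rho\to\infty$. A fixed $K$ has exponent $0$, and $K=\infty$ has exponent $\infty$. The lower and upper pre-logs are
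\begin{equation}
\underline\chi=\liminf_{\rho\to\infty}\frac{C_K(\rho)}{\log\rho},\qquad
\overline\chi=\limsup_{\rho\to\infty}\frac{C_K(\rho)}{\log\rho}.
\end{equation}

\subsection{The Worst-Case Pre-Log}
Let $\sg$ be a measurable, stationary, zero-mean, proper complex Gaussian process with PSD
\begin{equation}\label{eq:S}
S(\nu)=(1+|\nu|)^{-(2s+1)}\,[\log(e+|\nu|)]^{-2}.
\end{equation}

\begin{thm}\label{thm:main}
Let $s\ge0$, and let $K$ have exponent $\beta\in[0,\infty]$.
\begin{enumerate}
\item[a)] Every $\sh\in\F_s$ satisfies
\begin{equation}\label{eq:main}
\underline\chi\ \ge\ (2s+1)\min\Bigl\{\beta,\frac1{2s+3}\Bigr\}.
\end{equation}
\item[b)] The processes $\sg$ and $e^{\sg}$ belong to $\F_s$. For $\sh=\sg$ we have $\overline\chi\le(2s+1)\beta$. For $\sh=e^{\sg}$ we have $\overline\chi\le(2s+1)/(2s+3)$.
\end{enumerate}
Hence the right-hand side of~\eqref{eq:main} is the minimum of the pre-log over $\F_s$.
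\end{thm}

\begin{cor}\label{cor:range}
For $K=\infty$, every fading process satisfying~\eqref{eq:standing} has $1/3\le\underline\chi\le\overline\chi\le1$, and every number in $[1/3,1]$ is the pre-log of some such process. If all moments of the Doppler spectrum are finite, the pre-log equals $1$ for every $\beta>0$.
\end{cor}

We prove part a) in Section~\ref{sec:ach}, and part b) and the corollary in Section~\ref{sec:conv}. Auxiliary symbols are local to each of the two sections.

\section{Signaling with Zeros}\label{sec:ach}

For $\beta=0$ there is nothing to prove. Otherwise, fix $b$ with $0<b<\min\{\beta,1/(2s+3)\}$, and fix a small $\eps>0$. For an ergodic flow, the time-$\tau$ map is ergodic for all but countably many $\tau$~\cite{PS}. We choose $\eps$ so that $\sh$ is ergodic under the shift by $1+\eps$.

In this section, the unit of time is $1+\eps$ Nyquist intervals. The permitted band is then $[-(1+\eps)/2,(1+\eps)/2]$, and the SNR changes only by a constant factor. Throughout, $\rho$ is large.

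\subsubsection*{The transmitted waveform}
The following lemma is proved in Appendix~\ref{app:interp}.

\begin{lem}\label{lem:interp}
There are constants $r_0,c_0>0$, depending only on $\eps$, with the following property. For all $n$ and all $z_1,\dots,z_n\in\mathbb C$ with $|z_k-k|\le r_0$, there is an entire function $x$, bandlimited to the permitted band, such that $x(z_k)=0$ and $|x'(z_k)|\ge1$ for $k\in[1:n]$, and
\begin{equation}\label{eq:envelope}
|x(t)|\le c_0\sum_{l=1}^n(1+|t-l|)^{-2}\quad\text{for }|\mathrm{Im}\,t|\le2 .
\end{equation}
\end{lem}

Choose $\delta\in[\rho^{-b},2\rho^{-b}]$ to be an integer multiple of the sampling interval, which is possible because $b<\beta$. Set
\begin{equation}
\lambda=\log\rho,\quad r=1/\lambda,\quad d=\lambda\delta^{1+s},\quad m=\lfloor s\rfloor .
\end{equation}
The $k$th data symbol is a point $z_k$ of the rectangle $k+[0,r]+j[0,\delta]$. We transmit $Ax$, where $x$ is given by Lemma~\ref{lem:interp} and $A$ is a small constant times $\sqrt\rho$. By~\eqref{eq:envelope}, the energy constraint holds with duration $n+1$.

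A \emph{cell} is an interval between consecutive points of the grid $\delta\mathbb Z$. For every union $I$ of cells, the receiver can compute
\begin{equation}
\bar\sy(I)=\frac1{A|I|}\int_I\sy(t)\dd t .
\end{equation}

\subsubsection*{Good times and quiet slots}
Call a time $t_0$ \emph{good} if the following three conditions hold.
\begin{enumerate}
\item[G1)] $|\sh(t_0)|\ge\lambda^{-1/2}$.
\item[G2)] For all $0<R\le4r$,
\[
\int_{|t-t_0|\le2R}|\sh(t)-\sh(t_0)|\dd t\le10^{-3}R\,|\sh(t_0)| .
\]
\item[G3)] There is a polynomial $\Pi(t)=\sum_{l=0}^m\pi_l(t-t_0)^l$, with $\pi_0=\sh(t_0)$ and all $|\pi_l|\le\lambda^{1/4}$, such that
\[
\int_{|t-t_0|\le(m+3)\delta}|\sh(t)-\Pi(t)|\dd t\le\lambda^{1/4}\delta^{1+s}.
\]
\end{enumerate}
The probability that $t_0$ is good does not depend on $t_0$, and it tends to $1$ as $\rho\to\infty$. For G1, this follows from~\eqref{eq:standing}. For G2, note that almost every path is locally integrable. By Lebesgue's differentiation theorem, Fubini's theorem, and stationarity, $t_0$ is almost surely a Lebesgue point. Since $\sh(t_0)\ne0$ and $r\to0$, the claim follows.

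For G3, take the Taylor polynomial formed from the mean-square derivatives of $\sh$ at $t_0$. Its coefficients have finite second moments because $m\le s$. Moreover, $|e^{ju}-\sum_{l\le m}(ju)^l/l!|\le c|u|^s$ for real $u$, so
\[
\E|\sh(t)-\Pi(t)|^2\le c\,|t-t_0|^{2s}\int|\nu|^{2s}\mu(\mathrm d\nu).
\]
The claim now follows from Markov's inequality.

Call slot $k$ \emph{quiet} if the noise contributes at most $\delta^{1+s}/\lambda$, in modulus, to $\bar\sy(Q)$ for every cell $Q\subset[k-1/2,k+1/2]$. The same bound then holds for unions of such cells. The probability that a slot is not quiet is at most $\delta^{-1}\exp(-c\rho\delta^{2s+3}/\lambda^2)$. This tends to $0$ because $b<1/(2s+3)$.

\subsubsection*{Locating one zero}

\begin{lem}\label{lem:locate}
For large $\rho$, the receiver can compute estimates $\hat z_k$ such that $|\hat z_k-z_k|\le d$ whenever $\mathrm{Re}\,z_k$ is good and slot $k$ is quiet.
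\end{lem}

\begin{IEEEproof}
Write $z=z_k$, $t_0=\mathrm{Re}\,z$, and $x(t)=(t-z)f(t)$. By~\eqref{eq:envelope} and Cauchy's estimates, $f$ and its first $m+1$ derivatives are bounded by $c$ for $|t-z|\le1$. Also $|f(z)|\ge1$. Put $v=\sh(t_0)f(z)$, so that $|v|\ge\lambda^{-1/2}$.

We first locate $t_0$ to within one cell. Suppose that we have a grid point $\hat t$ with $|\hat t-t_0|\le R$, where $R=2^i\delta\le4r$ and $i\ge1$. Let $I_-=[\hat t-R,\hat t]$ and $I_+=[\hat t,\hat t+R]$. On these intervals $|t-z|\le3R$. By G2, the average of $|\sh f-v|$ over either interval is at most $(2\cdot10^{-3}+cr)|v|$. The noise contributes at most $\delta/\lambda\le\lambda^{-1/2}R|v|$. Therefore
\begin{equation}\label{eq:secant}
\bigl|\bar\sy(I_\pm)-v(\hat t\pm R/2-z)\bigr|\le R|v|/100 .
\end{equation}
Consider the secant estimate
\[
\hat t-\frac R2\cdot\frac{\bar\sy(I_+)+\bar\sy(I_-)}{\bar\sy(I_+)-\bar\sy(I_-)} .
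\]
By~\eqref{eq:secant}, it equals $\hat t-(\hat t-z+e_1R)/(1+e_2)$ with $|e_1|\le0.01$ and $|e_2|\le0.02$. Since $|\hat t-z|\le2R$, it lies within $R/4$ of $z$. Rounding its real part to the grid gives a new $\hat t$ with $|\hat t-t_0|\le R/4+\delta/2\le R/2$.

Start from the grid point nearest to $k$, with $R=2^i\delta\in[2r,4r]$, and repeat this step. We end with $|\hat t-t_0|\le\delta$, hence $|\hat t-z|\le2\delta$. If $s=0$, we output $\hat z_k=\hat t$.

Now let $s>0$, and take the $m+2$ consecutive cells that start at $\hat t$. A polynomial of degree at most $m+1$ is determined by its averages over these cells. Indeed, if all the averages vanish, its real and imaginary parts have $m+2$ zeros each. By rescaling, the maximum of such a polynomial on the disc $\mathcal D=\{|t-\hat t|\le3\delta\}$ is at most $c$ times the largest modulus of its averages. Let $Y$ be the polynomial whose averages are the observed values $\bar\sy(\cdot)$.

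Let $F$ be the Taylor polynomial of degree $m$ of $\Pi f$ at $t_0$. On the chosen cells, $|\Pi f-F|\le c\lambda^{1/4}\delta^{m+1}$. With G3 and the noise bound, this shows that the averages of $Y(t)-(t-z)F(t)$ are at most $c\lambda^{1/4}\delta^{1+s}$ in modulus. Hence
\begin{equation}\label{eq:rouche}
|Y(t)-(t-z)F(t)|\le c\lambda^{1/4}\delta^{1+s},\qquad t\in\mathcal D .
\end{equation}
On $\mathcal D$ we also have $|F-v|\le c\lambda^{1/4}\delta$, so $|F|\ge\lambda^{-1/2}/2$. Since $s>0$, Rouch\'e's theorem on the circle $|t-z|=\delta$ shows that $Y$ has a zero in $\mathcal D$. Let $\hat z_k$ be any such zero. By~\eqref{eq:rouche}, $|\hat z_k-z|\le c\lambda^{3/4}\delta^{1+s}\le d$.

If any of these steps cannot be carried out, the receiver outputs $\hat z_k=k$.
\end{IEEEproof}

\subsubsection*{Coding}
Draw the symbols of all $M$ codewords independently and uniformly from their rectangles. The decoder looks for a unique codeword with $|\hat z_k-z_k|\le d$ for at least $(1-\eps)n$ indices $k$.

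Consider the transmitted codeword. Given $\sh$, the events that $\mathrm{Re}\,z_k$ is good and slot $k$ is quiet are independent across $k$. The $k$th has probability
\[
\Pr[\text{slot $k$ is quiet}]\cdot\frac1r\int_k^{k+r}\mathbf 1\{t\text{ is good}\}\dd t .
\]
By the ergodic theorem, the average over $k$ of the second factor converges almost surely to $\Pr[0\text{ is good}]$. Hence, for every sufficiently large fixed $\rho$, the transmitted codeword passes the test with probability tending to $1$ as $n\to\infty$.

Any other codeword is independent of the estimates. It passes with probability at most $2^n(\pi d^2/(r\delta))^{(1-\eps)n}$. Since $r\delta/d^2=\delta^{-(2s+1)}\lambda^{-3}$, the union bound gives, per Nyquist interval,
\[
C_K(\rho)\ge\frac{1-\eps}{1+\eps}\,(2s+1)\,b\log\rho-\mathcal O(\log\log\rho).
\]
Letting $\eps\to0$ and $b\to\min\{\beta,1/(2s+3)\}$ proves Theorem~\ref{thm:main}a).

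The law of $\sh$ entered the construction only through $s$ and through the countably many excluded values of $\eps$.

\section{Fading That Hides Everything but the Zeros}\label{sec:conv}

\subsection{The Two Fading Processes}
A stationary Gaussian process with a PSD is ergodic, so $\sg$ and $e^{\sg}$ are ergodic. Neither has mass at zero, and $\sg\in\F_s$ by~\eqref{eq:S}. Since $\sg$ is proper, the correlation function of $e^{\sg}$ is $\exp(\E[\sg(t)\sg^*(0)])$. Its Doppler spectrum is therefore $\sum_{n\ge0}S^{*n}/n!$, where $S^{*n}$ is the $n$-fold convolution. The moment of order $2s$ of $S^{*n}$ is at most $n^{2s+1}c^n$. Hence $e^{\sg}\in\F_s$.

Fix $\alpha>2s+1$ and put $\sigma=\alpha/2>1/2$. Then
\begin{equation}\label{eq:CM}
\int|\hat\phi(\nu)|^2/S(\nu)\dd\nu\le c\|\phi\|_{H^\sigma}^2 .
\end{equation}
We treat two cases.
\begin{itemize}
\item \emph{Waveform case:} $\sh=e^{\sg}$ and $K=\infty$. We show that $\overline\chi\le\alpha/(\alpha+2)$.
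\item \emph{Sampled case:} $\sh=\sg$ and $\beta<\infty$. We show that $\overline\chi\le\alpha\beta$.
\end{itemize}
Letting $\alpha\downarrow2s+1$ then gives Theorem~\ref{thm:main}b).

In both cases we assign a discrete label $\Lambda$ to each codeword. Let $P_x$ be the law of the observation $\sy$ under input $x$. The chain rule gives
\begin{equation}\label{eq:cover}
I(\sm;\sy)\le H(\Lambda)+\max D(P_x\|P_{\tilde x}),
\end{equation}
where the maximum is over pairs of codewords with the same label. We will show that the second term is at most $cT$. By Fano's inequality, the pre-log is then bounded through $H(\Lambda)$ alone.

\subsection{Labeling the Codewords}

\subsubsection*{Approximation by polynomials}
Fix small $\eps,\gamma>0$, let $\rho$ be large, and set
\begin{equation}
L=\lceil\rho^\gamma\rceil,\qquad \xi=L^{-(\alpha+6)} .
\end{equation}
Lengthening the observation by less than $L$, we may assume that $T=BL$ with $B$ an integer. Let $I_k=[(k-1)L,kL]$ for $k\in[1:B]$. Let $I_k^+$ and $J_k$ be $I_k$ enlarged on both sides by $1$ and by $1+\eps L$, respectively. Put $P=|J_k|$ and $\theta=2\pi t/P$. We regard $P$-periodic functions of $t$ as functions of $\theta$.

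Fix a Schwartz function $\kappa$ with $0\le\hat\kappa\le1$, such that $\hat\kappa=1$ on $[-1/2,1/2]$ and $\hat\kappa(\nu)=0$ for $|\nu|\ge(1+\eps)/2$. For a codeword $x$, let $x_k$ be the $P$-periodic extension of its restriction to $J_k$, and put $p_k=\kappa*x_k$. Then $p_k$ is a trigonometric polynomial in $\theta$ with frequencies in $[-N/2,N/2]$, where $N=2\lfloor(1+\eps)P/2\rfloor$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:size}
\|p_k\|_1\le2\|x\|_{L^2(J_k)} .
\end{equation}

On $I_k^+$ we have $x-p_k=\kappa_{\rm tail}*(x-x_k)$, where $\kappa_{\rm tail}$ is the restriction of $\kappa$ to $|t|\ge\eps L$. The $L^1$ norm of $\kappa_{\rm tail}$ decays faster than any power of $\rho$, and the $J_k$ have bounded overlap. Young's inequality, on the line and on the circle, therefore gives
\begin{equation}\label{eq:approx}
\sum_k\|x-p_k\|^2_{L^2(I_k^+)}\le cT .
\end{equation}
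If $\|p_k\|_1\le1$, we replace $p_k$ by $0$. This preserves~\eqref{eq:size} and~\eqref{eq:approx}.

\subsubsection*{Quantizing the zeros}
The zero polynomial gets its own label and the level $a=0$. Let $p$ be one of the nonzero $p_k$. Its level is $a=\lceil\log_2\max\{\|p\|_1,\sqrt\rho\}\rceil$. Put $A=2^a$ and
\begin{equation}\label{eq:delta}
\delta=\begin{cases}A^{-2/(\alpha+2)}&\text{in the waveform case,}\\ 1/K&\text{in the sampled case.}\end{cases}
\end{equation}
Factoring the algebraic polynomial $e^{jN\theta/2}p$ in $e^{j\theta}$, we obtain
\begin{equation}\label{eq:factor}
p(\theta)=\Gamma e^{jn_0\theta}\prod_{i=1}^N\bigl(1-\zeta_iE_i(\theta)\bigr),\qquad|\zeta_i|\le1 .
\end{equation}
Here $E_i=e^{-j\theta}$ for a root in the closed unit disc, and $E_i=e^{j\theta}$ otherwise. If the degree is less than $N$, we pad with $\zeta_i=0$ and $E_i=e^{j\theta}$. The integer $n_0$ is determined by the $E_i$. Since $\log|\Gamma|$ is the mean of $\log|p|$, and $1<\|p\|_1\le2^N|\Gamma|$, we have $-N\le\log|\Gamma|\le a$.

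Define the \emph{depth} $\eta(\zeta)=\max\{1-|\zeta|,\delta\}$. Divide the closed unit disc into at most $c\log(2/\delta)$ rings, on each of which $\eta$ varies by a factor at most $2$. A ring of depth $\eta$ has area at most $c\eta$, and $\eta^{1/2}\delta^\sigma\le\eta$. We can therefore cut each ring into at most $c\xi^{-2}\delta^{-\alpha}$ pieces such that
\begin{equation}\label{eq:mesh}
|\zeta-\tilde\zeta|\le\xi\,\eta(\tilde\zeta)^{1/2}\delta^\sigma
\end{equation}
for any two points of the same piece. Similarly, quantizing $\log|\Gamma|$ and $\arg\Gamma$ divides the range of $\Gamma$ into at most $c(N+a)\xi^{-2}\delta^{-\alpha}$ pieces, on each of which
\begin{equation}\label{eq:gain}
|\Gamma/\tilde\Gamma-1|\le\xi\delta^\sigma .
\end{equation}
The label of $p$ consists of $a$, the $E_i$, and the pieces containing $\Gamma$ and the $\zeta_i$. The label $\Lambda$ of $x$ is the list of the labels of $p_1,\dots,p_B$.

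\subsubsection*{Entropy of the label}
For given $a$, the number of labels of a polynomial is at most
\[
(N+a)\bigl(c\,\xi^{-2}\delta^{-\alpha-\gamma}\bigr)^{N+1}.
\]
By~\eqref{eq:size}, the energy constraint, and Jensen's inequality, the levels $a_k$ of any codeword satisfy
\begin{equation}\label{eq:levels}
\frac1B\sum_k\log2^{a_k}\le\frac12\log(c\rho L).
\end{equation}
Also, $H(a_k)\le(1+\E a_k)\log2$. The levels and the factors $N+a_k$ thus contribute only $\mathcal O(B\log\rho)$ to $H(\Lambda)$. Since $(N+1)/L\to(1+\eps)(1+2\eps)$, we obtain, uniformly in $T$ and in the code,
\begin{multline}\label{eq:entropy}
\frac{H(\Lambda)}{T\log\rho}\le(1+\eps)(1+2\eps)\\
\times\bigl[(\alpha+\gamma)\beta_*+2(\alpha+6)\gamma\bigr]+o(1).
\end{multline}
Here $\beta_*=\beta$ in the sampled case. In the waveform case, $\beta_*=(1+\gamma)/(\alpha+2)$ by~\eqref{eq:delta} and~\eqref{eq:levels}.

As $\eps,\gamma\to0$, the right-hand side of~\eqref{eq:entropy} tends to the two claimed bounds. It remains to bound the divergences. For this we use the following lemma, proved in Appendix~\ref{app:compare}.

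\begin{lem}\label{lem:compare}
Let $\rho$ be large, and let $p$ and $\tilde p$ be nonzero polynomials with the same label.
\begin{enumerate}
\item[a)] In the waveform case, there is a periodic function $U$ with $\|U-1\|_{H^\sigma}\le1/L$ and $\|p-U\tilde p\|_2\le1$.
\item[b)] In the sampled case,
\[
\sum_Q\delta\,\frac{\|p-\tilde p\|_Q^2}{\|\tilde p\|_Q^2}\le cL^9\xi^2\delta^\alpha,
\]
where $Q$ runs over the sampling intervals in one block $I_k$.
\end{enumerate}
\end{lem}

\subsection{Divergence in the Waveform Case}
We use two standard facts about $H^\sigma$, $\sigma>1/2$, on the line and on the circle~\cite[Chs.~1--2]{BCD}:
\begin{equation}\label{eq:sobolev}
\begin{aligned}
\|f\|_\infty&\le c\|f\|_{H^\sigma},\\
\|fg\|_{H^\sigma}&\le c\bigl(\|f\|_\infty\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_\infty\bigr).
\end{aligned}
\end{equation}

Let $x$ and $\tilde x$ have the same label. Let $U_k$ be the function of Lemma~\ref{lem:compare}a) for block $k$, with $U_k=1$ if $p_k=\tilde p_k=0$. Take smooth functions $\psi_k\ge0$, supported in $I_k^+$, with uniformly bounded derivatives of each order, such that $\sum_k\psi_k=1$ on $[0,T]$ and $\sum_k\psi_k\le1$ everywhere. Put
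\[
v=\sum_k\psi_k\,(U_k-1).
\]

For every integer $l\ge0$, the Leibniz rule and bounded overlap give
\[
\Bigl\|\sum_k\psi_kf_k\Bigr\|_{H^l}^2\le cP\sum_k\|f_k\|_{H^l}^2
\]
for periodic $f_k$. By interpolation, the same holds with $\sigma$ in place of $l$. Hence $\|v\|_{H^\sigma}^2\le cT$. Moreover, $\|v\|_\infty\le c/L$. Induction on~\eqref{eq:sobolev} gives $\|v^n\|_{H^\sigma}\le n(c\|v\|_\infty)^{n-1}\|v\|_{H^\sigma}$. Summing the power series of $\phi=\log(1+v)$, we get
\begin{equation}\label{eq:phi}
\|\phi\|_{H^\sigma}^2\le cT .
\end{equation}

On $[0,T]$, the remainder $q=x-e^\phi\tilde x$ equals
\[
\sum_k\psi_k\bigl[(x-p_k)+(p_k-U_k\tilde p_k)+U_k(\tilde p_k-\tilde x)\bigr].
\]
By~\eqref{eq:approx} and Lemma~\ref{lem:compare}a), $\|q\|_{L^2[0,T]}^2\le cT$.

Under input $x$, the output is $e^{\sg+\phi}\tilde x+e^{\sg}q+\sw$. Compare the joint law of $\sg+\phi$ and this output with the joint law of $\sg$ and $e^{\sg}\tilde x+\sw$. By the Cameron--Martin theorem~\cite[Sec.~2.4]{Bo}, the divergence between the laws of $\sg+\phi$ and $\sg$ is at most $\int|\hat\phi|^2/S$. Given the first component, the two outputs differ by the shift $e^{\sg}q$ in white noise. Data processing and the chain rule yield
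\[
D(P_x\|P_{\tilde x})\le\int\frac{|\hat\phi|^2}{S}\dd\nu+\E|\sh(0)|^2\,\|q\|^2_{L^2[0,T]}\le cT,
\]
where we used~\eqref{eq:CM} and~\eqref{eq:phi}. This settles the waveform case.

\subsection{Divergence in the Sampled Case}

\subsubsection*{Reduction to polynomial inputs}
Let $x^\circ$ equal $p_k$ on $I_k$. Write $\sw=\sw_1+\sw_2$ with independent white noises of PSD $1/2$. Let $\sy^\circ$ and $\sy'$ be the sample vectors of $\sh x^\circ+\sw_1$ and $\sh(x-x^\circ)+\sw_2$. Their sum is the received vector, and they are independent given $(\sm,\sh)$. By~\eqref{eq:approx},
\[
I(\sm;\sy)\le I(\sm;\sy^\circ)+I(\sm,\sh;\sy')\le I(\sm;\sy^\circ)+cT .
\]
We apply~\eqref{eq:cover} to $\sy^\circ$. Given the codeword, $\sy^\circ$ is zero-mean proper Gaussian. Denote its covariance matrix by $\Sigma$. Let $Q_n$ be the $n$th sampling interval, which has length $\delta=1/K$, and put $\mathsf z_n=\delta^{-1/2}\int_{Q_n}\sg x^\circ\dd t$.

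\subsubsection*{A lower bound on the covariance}
We need the following property of a trigonometric polynomial $p$ with frequencies in $[-N/2,N/2]$.

\smallskip\noindent
(P) \emph{Every sampling interval $Q$ contains an interval of length $\ell=\delta/(cN^2)$ on which $|p-p_*|\le|p_*|/2$, where $p_*$ is a value of $p$ on $Q$ with $|p_*|=\|p\|_Q$.}
\smallskip

To see this, let $\theta_0$ be the center of $Q$, let $\Delta=2\pi\delta/P$ be its length in $\theta$, and put $\tau=\tan((\theta-\theta_0)/2)$. Then $(1+\tau^2)^{N/2}p$ is a polynomial in $\tau$ of degree at most $N$. The factor $(1+\tau^2)^{N/2}$ lies in $[1,2]$ on $Q$, because $N\Delta^2\le1$. Markov's inequality for the derivative of a polynomial~\cite[Ch.~5]{BE} gives $|\mathrm dp/\mathrm d\theta|\le cN^2\Delta^{-1}\|p\|_Q$ on $Q$, and (P) follows.

Let $\Psi_n\ge0$ be a rescaled copy of a fixed smooth bump, with integral $\ell$, supported in the interval that (P) provides for $x^\circ$ on $Q_n$. Then
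\[
\Bigl|\int x^\circ\Psi_n\dd t\Bigr|\ge\frac\ell2\|x^\circ\|_{Q_n}.
\]
For $\Psi=\sum_nb_n\Psi_n$ we have $\|\Psi\|_{H^\sigma}^2\le c\,\ell^{1-\alpha}\sum_n|b_n|^2$. For integer orders this holds because the supports are disjoint, and it follows for $\sigma$ by H\"older's inequality in the frequency domain.

Given coefficients $f_n$, let $F=\sum_nf_nx^\circ\mathbf 1_{Q_n}$. Since $S$ is even, the Cauchy--Schwarz inequality and~\eqref{eq:CM} give
\[
\E\Bigl|\sum_nf_n\mathsf z_n\Bigr|^2=\frac1\delta\int|\hat F|^2S\dd\nu\ge\frac{\bigl|\int F\Psi\dd t\bigr|^2}{c\,\delta\,\|\Psi\|_{H^\sigma}^2}.
\]
Optimizing over the $b_n$ bounds the right-hand side from below by $c^{-1}\delta^{-1}\ell^{1+\alpha}\sum_n|f_n|^2\|x^\circ\|_{Q_n}^2$. Therefore, in the positive semidefinite order,
\begin{equation}\label{eq:cov}
\Sigma\succeq\mathrm{diag}\Bigl(\tfrac12+c^{-1}L^{-2-2\alpha}\delta^\alpha\|x^\circ\|_{Q_n}^2\Bigr).
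\end{equation}

\subsubsection*{Comparing two codewords}
Let $\tilde x$ have the same label as $x$. Write the two output vectors as $V$ and $\tilde V$ applied to the same standard Gaussian sequence, which generates $\sg$ and $\sw_1$. Then $\Sigma=VV^*$ and $\tilde\Sigma=\tilde V\tilde V^*$.

The sum of the two divergences between the Gaussian laws is
\[
\mathrm{tr}\bigl(\tilde\Sigma^{-1}\Sigma+\Sigma^{-1}\tilde\Sigma-2I\bigr)=\bigl\|\Sigma^{-1/2}(\Sigma-\tilde\Sigma)\tilde\Sigma^{-1/2}\bigr\|_{\rm HS}^2,
\]
where HS denotes the Hilbert--Schmidt norm. We have $\Sigma-\tilde\Sigma=(V-\tilde V)\tilde V^*+V(V-\tilde V)^*$, and $\Sigma^{-1/2}V$ and $\tilde\Sigma^{-1/2}\tilde V$ have operator norm $1$. So each divergence is at most
\[
2\|\Sigma^{-1/2}(V-\tilde V)\|_{\rm HS}^2+2\|\tilde\Sigma^{-1/2}(V-\tilde V)\|_{\rm HS}^2 .
\]
The $n$th row of $V-\tilde V$ has squared norm
\[
\E|\mathsf z_n-\tilde{\mathsf z}_n|^2\le c\,\delta\,\|x^\circ-\tilde x^\circ\|_{Q_n}^2,
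\]
which vanishes in blocks with the zero label. Now apply~\eqref{eq:cov} and Lemma~\ref{lem:compare}b), the latter also with $p$ and $\tilde p$ interchanged. The divergence is at most
\[
cB\,L^{2+2\alpha}L^9\xi^2\le cT .
\]
This settles the sampled case and completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:range}}
For the bound $\overline\chi\le1$, label $p_k$ instead by its level and by its coefficients, rounded to a grid of mesh $1/(N+1)$. For given $a$, there are at most $(cNA)^{2(N+1)}$ labels. By~\eqref{eq:approx}, codewords with the same label satisfy
\[
D(P_x\|P_{\tilde x})\le\E|\sh(0)|^2\|x-\tilde x\|_{L^2[0,T]}^2\le cT
\]
for any fading law. Then~\eqref{eq:cover} and~\eqref{eq:levels} give $\overline\chi\le(1+\eps)(1+2\eps)(1+3\gamma)$, and we let $\eps,\gamma\to0$.

The bound $\underline\chi\ge1/3$ is~\eqref{eq:main} with $s=0$. The pre-log of $e^{\sg}$ is $(2s+1)/(2s+3)$, which covers $[1/3,1)$ as $s$ varies. Letting $s\to\infty$ in~\eqref{eq:main} gives the last claim, and with it the value $1$.

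\section{Conclusions}

For frequency-flat channels with bandlimited inputs, double-logarithmic growth of capacity comes from sampling too slowly. No stationary ergodic fading process satisfying~\eqref{eq:standing} can push the pre-log of the waveform channel below $1/3$. The price of this guarantee is an oversampling factor that grows like the cube root of the SNR. Faster sampling does not improve the worst case. Smoother fading raises the guarantee and lowers the price.

Additional receive antennas do not improve the worst case either. If the antennas see independent copies of $\sg$ or of $e^{\sg}$, the labels of Section~\ref{sec:conv} are unchanged and the divergences add, so Theorem~\ref{thm:main}b) still holds.

Theorem~\ref{thm:main} determines the worst case over each class $\F_s$, and a particular fading law may do better. Our achievability proof also relies on the fading being frequency-flat, since echoes fill in the zeros. The worst-case pre-log over arbitrary fading laws with several resolvable paths, or with several independently faded transmit antennas, is not determined here.

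\appendices

\section{Proof of Lemma~\ref{lem:interp}}\label{app:interp}

Let $\varphi$ be a nonnegative Schwartz function with $\varphi(0)=1$ and with $\hat\varphi$ supported in $[-\eps/2,\eps/2]$. Put $p(t)=\sinc(t)\varphi(t)$ and $\Phi(t)=\sum_{l=1}^n\varphi(t-l)$. The functions $\varphi$ and $p$ are entire. They and their derivatives are $\mathcal O((1+|t|)^{-2})$ on the strip $|\mathrm{Im}\,t|\le2$. We look for $x$ of the form
\[
x(t)=\sin(\pi t)\Phi(t)+\sum_{l=1}^na_l\,p(t-l),
\]
which has the required bandwidth.

The conditions $x(z_k)=0$ form a linear system for the $a_l$, with matrix $[p(z_k-l)]_{k,l}$. Since $p(k-l)$ is $1$ for $k=l$ and $0$ otherwise, this matrix differs from the identity by at most $cr_0$ in the maximum-row-sum norm. The right-hand sides $-\sin(\pi z_k)\Phi(z_k)$ are at most $cr_0$ in modulus. For small $r_0$, the Neumann series gives a solution with $\max_l|a_l|\le cr_0$. This proves~\eqref{eq:envelope}.

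The derivative of $\sin(\pi t)\Phi(t)$ at $k$ is $\pm\pi\Phi(k)$, and $\Phi(k)\ge\varphi(0)=1$. Hence $|x'(z_k)|\ge\pi-cr_0\ge1$ for small $r_0$. None of the constants depends on $n$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

The polynomials $p$ and $\tilde p$ have factorizations~\eqref{eq:factor} with the same $n_0$ and $E_i$. Let $p^{(0)}=\tilde p$, and obtain $p^{(i)}$ from $p^{(i-1)}$ by replacing $\tilde\zeta_i$ with $\zeta_i$. Then $p=(\Gamma/\tilde\Gamma)p^{(N)}$ and
\begin{equation}\label{eq:step}
p^{(i)}-p^{(i-1)}=(\tilde\zeta_i-\zeta_i)E_i\,q_i,\qquad q_i=\frac{p^{(i-1)}}{1-\tilde\zeta_iE_i}.
\end{equation}
All $p^{(i)}$ and $q_i$ are trigonometric polynomials with frequencies in $[-N/2,N/2]$. We write $\eta_i=\eta(\tilde\zeta_i)$.

\subsubsection*{Part a)}
Each coefficient of $q_i$ is a sum of coefficients of $p^{(i-1)}$, weighted by powers of $\tilde\zeta_i$. Thus $\|q_i\|_1\le(N+1)\|p^{(i-1)}\|_1$. Since $|\zeta_i-\tilde\zeta_i|\le\xi$ and $N^2\xi\to0$, induction on~\eqref{eq:step} gives $\|p^{(i)}\|_1\le2A$. Hence $\|q_i\|_\infty\le2(N+1)A$.

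Let $\zeta_i'=\tilde\zeta_i$ if $|\tilde\zeta_i|\le1-\delta$, and $\zeta_i'=(1-\delta)\tilde\zeta_i/|\tilde\zeta_i|$ otherwise. Then $1-|\zeta_i'|=\eta_i$. From~\eqref{eq:step}, $p^{(i)}=(1+u_i)p^{(i-1)}+r_i$, where
\[
u_i=\frac{(\tilde\zeta_i-\zeta_i)E_i}{1-\zeta_i'E_i},\qquad
r_i=\frac{(\tilde\zeta_i-\zeta_i)(\tilde\zeta_i-\zeta_i')E_i^2}{1-\zeta_i'E_i}\,q_i .
\]
Expanding the geometric series and using~\eqref{eq:mesh} and $\eta_i\ge\delta$, we get
\[
\|u_i\|_{H^\sigma}^2\le\xi^2\eta_i\delta^\alpha\sum_{l\ge0}(l+2)^\alpha(1-\eta_i)^{2l}\le c\xi^2 .
\]

The remainder $r_i$ vanishes unless $\zeta_i'\ne\tilde\zeta_i$. In that case $\eta_i=\delta$, $|\tilde\zeta_i-\zeta_i'|\le\delta$, and $\|(1-\zeta_i'E_i)^{-1}\|_2\le\delta^{-1/2}$. Since $A\delta^{1+\sigma}=1$ by~\eqref{eq:delta},
\[
\|r_i\|_2\le\xi\delta^{1/2+\sigma}\cdot\delta\cdot\delta^{-1/2}\cdot2(N+1)A=2(N+1)\xi .
\]

Put $U=(\Gamma/\tilde\Gamma)\prod_i(1+u_i)$. By~\eqref{eq:sobolev} and~\eqref{eq:gain}, $\|U-1\|_{H^\sigma}\le cN\xi\le1/L$. Finally,
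\[
p-U\tilde p=\frac{\Gamma}{\tilde\Gamma}\sum_ir_i\prod_{l>i}(1+u_l).
\]
The products are bounded by $2$, so $\|p-U\tilde p\|_2\le cN^2\xi\le1$.

\subsubsection*{Part b)}
For $|\zeta|\le1$, the quantity $|1-\zeta E_i(\theta)|$ is at least $1-|\zeta|$. It is also at least $1/\pi$ times the circular distance from $\theta$ to the point where it is smallest.

Fix a sampling interval $Q$, and let $d_Q=\min_Q|1-\tilde\zeta_iE_i|$. Clearly $d_Q\|q_i\|_Q\le\|p^{(i-1)}\|_Q$. Next, apply (P) to $q_i$. The resulting subinterval has length $\Delta/(cN^2)$ in $\theta$, so it contains a point at which $|1-\tilde\zeta_iE_i|\ge\delta/(cL^3)$. Together, these two bounds give
\[
\|q_i\|_Q\le\frac{cL^3}{\omega_Q}\|p^{(i-1)}\|_Q,\qquad\omega_Q=\max\{\delta,d_Q\}.
\]
By~\eqref{eq:step} and~\eqref{eq:mesh},
\[
\|p^{(i)}-p^{(i-1)}\|_Q\le\vartheta_{i,Q}\|p^{(i-1)}\|_Q,\qquad
\vartheta_{i,Q}=\frac{cL^3\xi\,\eta_i^{1/2}\delta^\sigma}{\omega_Q}.
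\]
Put also $\vartheta_{0,Q}=\xi\delta^\sigma$, to account for~\eqref{eq:gain}. Since $\omega_Q\ge\eta_i\ge\delta$ and $\sigma>1/2$, every $\vartheta_{i,Q}$ is at most $cL^3\xi$. Their sum over $i$ is then at most $1/2$, and so
\begin{equation}\label{eq:relative}
\frac{\|p-\tilde p\|_Q}{\|\tilde p\|_Q}\le\prod_{i=0}^N(1+\vartheta_{i,Q})-1\le2\sum_{i=0}^N\vartheta_{i,Q}.
\end{equation}

Because $\Delta\le\delta$, we have $\omega_Q\ge\max\{\eta_i,|1-\tilde\zeta_iE_i(\theta)|/2\}$ for all $\theta\in Q$. Therefore
\[
\sum_Q\frac{\delta}{\omega_Q^2}\le cP\int_{-\pi}^{\pi}\frac{\mathrm d\theta}{(\eta_i+|\theta|)^2}\le\frac{cL}{\eta_i}.
\]
It follows that $\sum_Q\delta\,\vartheta_{i,Q}^2\le cL^7\xi^2\delta^\alpha$ for every $i$, including $i=0$. Squaring~\eqref{eq:relative} and applying the Cauchy--Schwarz inequality costs a factor $(N+1)^2\le cL^2$. This proves part b). \hfill$\blacksquare$

\end{document}
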